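\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Existence without flips]{Coherent Systems of Genus 0:\\
Existence without flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Vector bundle, coherent system, projective line, Kronecker module}
\subjclass[2020]{Primary: 14H60; Secondary: 14D20, 16G20}

\begin{abstract}
Lange and Newstead determined all $n\ge4$, $d$ and $\alpha$ for which the
projective line carries an $\alpha$-stable coherent system of type $(n,d,3)$.
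We give a short self-contained proof of their theorem, including its five
exceptional cases. In place of an analysis of the critical values of $\alpha$,
we apply one lemma of linear algebra at the two ends of the expected range.
The argument also yields their existence results for $d$ divisible by $n$ and
small $\alpha$, and for any fixed number of sections and almost all $(n,d)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a vector bundle of rank $n$ and degree $d$ on $\PP^1$ and let $V$ be
a $k$-dimensional space of sections of $E$. The pair $(E,V)$ is called a
{\it coherent system of type} $(n,d,k)$, and its {\it $\alpha$-slope}, for
$\alpha$ real, is $(d+\alpha k)/n$. Its {\it subsystems} are the pairs $(F,W)$
formed by a subbundle $F\subset E$ and a subspace $W\subset V\cap H^0(F)$. One
says that $(E,V)$ is {\it $\alpha$-stable} if all subsystems other than $0$ and
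$(E,V)$ have smaller $\alpha$-slope, and writes $G(\alpha;n,d,k)$ for the moduli
space of such systems.

For $0<k<n$, define integers $a,t,l,m$ by
$$
d=na-t,\quad 0\le t<n,\qquad ka=l(n-k)+t+m,\quad 0\le m<n-k.
$$
Lange and Newstead showed in \cite{ln1} that $G(\alpha;n,d,k)$ is empty unless
$\frac tk<\alpha<\frac{ln+t}k$ and the Brill-Noether number is non-negative, and
they settled the existence problem for $k\le2$. The main result of the sequel,
\cite[Theorem 8.4]{ln2}, settles it for $k=3$. Our purpose is to give a simpler
proof of that result, which reads as follows.

\medskip
\noindent{\bf Theorem \ref{main}.} {\em Let $n\ge4$. The set $I$ of those
$\alpha$ for which $G(\alpha;n,d,3)\ne\emptyset$ is non-empty precisely when
$$
l\ge1,\qquad d\ge\tfrac13n(n-3)+\tfrac83,\qquad (n,d)\ne(6,9).
$$
In that case $I$ is the interval
$\frac t3<\alpha<\frac d{n-3}-\frac{mn}{3(n-3)}$, unless $(n,d)$ is $(4,7)$,
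$(5,9)$, $(6,11)$ or $(7,13)$, for which $I$ is respectively
$$
\left]\tfrac35,7\right[,\qquad \left]\tfrac34,\tfrac{11}3\right[,\qquad
\left]1,\tfrac73\right[,\qquad \left]\tfrac32,\tfrac83\right[.
$$}

The only earlier proof known to us is the one in \cite{ln2} (see
\cite[section 2]{nt} for a later review). It constructs stable systems for one
value of $\alpha$ and carries them across the critical values by means of the
flips of \cite{bgn}. This requires estimates for the codimensions of all flip
loci, which are obtained case by case. It also depends on the smoothness and
irreducibility of the moduli spaces and on the results for $k=1,2$.

We need none of these. If there is no $\alpha$-stable system, then a single
numerical type of subsystem destabilises all systems whose bundle is globally
generated. The inequality expressing this is linear in $\alpha$, so it can be
refuted at the two ends of the expected range, and we are free to use a
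different system at each end. For suitable choices, both ends reduce to the same
statement about a general linear map $P\ra U\otimes H$.

Several of the ingredients have appeared before. The necessary conditions are
those of \cite{ln1}, although we prove them directly. Our two test systems come
from the two descriptions of a general system in \cite[Proposition 3.5]{ln1},
both of which are exploited for $k=2$ in \cite[Theorem 5.4]{ln1}; that proof is
the closest precedent for ours. A reduction at the lower end similar to ours is
made, by means of extensions, in \cite[Proposition 5.12]{ln2} and
\cite[Theorem 3.4]{nt}. Our unavoidable triples are modelled on Schofield's
dimension vectors of subrepresentations of a general quiver representation
\cite{sch}. The statement about linear maps is the known semistability of
certain general Kronecker modules (see \cite{sch,king,rei}). We prove it by the
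parameter count which also underlies \cite[Lemma 4.3]{ln2}, followed by a single
identity.

Section 2 contains the notation and the necessary conditions, and section 3 the
two lemmas on which the method rests. In section 4 we prove an existence theorem
for arbitrary $k<n$ (Theorem \ref{general}) and recover in passing
\cite[Theorem 4.5 and Corollary 5.9]{ln2}. We specialise to $k=3$ in section 5.

The ground field $\KK$ is algebraically closed, of any characteristic. Besides
the splitting and the cohomology of bundles on $\PP^1$, we assume only
Grothendieck's theorem on Quot schemes \cite{gr}: for a variety $T$ and a
coherent sheaf $\mathcal F$ on $\PP^1\times T$, the quotients of given rank and
degree of the sheaves $\mathcal F|_{\PP^1\times\{\tau\}}$, $\tau\in T$, are
parametrised by a scheme which is projective over $T$.

\section{The set up}

From now on $0<k<n$. Put $b=a+l$, so that $d=(n-k)b+m$ and
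$$
a=\left\lceil\frac dn\right\rceil,\qquad
b=\left\lfloor\frac d{n-k}\right\rfloor.
$$
We write $\mu(\alpha)=(d+\alpha k)/n$ and
$$
\alpha_0=\frac tk,\qquad
\alpha_1=\frac{ln+t}k=b-\frac mk=\frac d{n-k}-\frac{mn}{k(n-k)}.
$$
Then $\mu(\alpha_0)=a$ and $\mu(\alpha_1)=b$. The {\it Brill-Noether inequality}
is
\begin{equation}\label{bn}
k(n+d-k)\ge n^2-1,\quad\mbox{i.~e.}\quad k(d-n)\ge(n-k)^2-1;
\end{equation}
it implies that $d\ge n$. For a bundle $F$ of rank $r$ and degree $e$ and any
integer $c$, Riemann-Roch gives
\begin{equation}\label{rr}
\dim\Hom(F,\cO(c))\ge r(c+1)-e,\qquad h^0(F(-c-1))\ge e-rc.
\end{equation}

\begin{lemma}\label{corank}
Let $(F,W)$ be of type $(r,e',j)$, where $0<j<r$ and $e'\ge e\ge0$ for some
integer $e$. Then $(F,W)$ has a subsystem $(F',W)$ of rank $r-1$ and degree at
least $e-\lfloor e/(r-j)\rfloor$.
\end{lemma}

\begin{proof}
The bound is a non-decreasing function of the integer $e$, so we may take
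$e=e'$. For $c=\lfloor e/(r-j)\rfloor$, we have
$$
r(c+1)-e>j(c+1)=\dim\Hom(W,H^0(\cO(c))).
$$
By (\ref{rr}), some non-zero map $F\ra\cO(c)$ kills $W$. Take $F'$ to be its
kernel.
\end{proof}

\begin{proposition}[\cite{ln1}]\label{nec}
If $G(\alpha;n,d,k)\ne\emptyset$, then $\alpha_0<\alpha<\alpha_1$ (so that
$l\ge1$) and {\em(\ref{bn})} holds.
\end{proposition}

\begin{proof}
Let $(E,V)$ be $\alpha$-stable. A summand $\cO(c)$ of $E$ with $c<0$ would give
a direct summand $(\cO(c),0)$ of $(E,V)$, which is impossible. So $d\ge0$ and
$h^0(E)=n+d$. Since $E$ has a line subbundle of degree $\ge a$, we have
$a<\mu(\alpha)$. Lemma \ref{corank} provides a subsystem $(F',V)$ of rank $n-1$
and degree $\ge d-b$, so $n\mu(\alpha)-b<(n-1)\mu(\alpha)$, that is,
$\mu(\alpha)<b$. Thus $\alpha_0<\alpha<\alpha_1$.

As $\dim\End(E)\ge n^2$, (\ref{bn}) will follow if the kernel of the natural map
$\End(E)\ra\Hom(V,H^0(E)/V)$ consists of scalars. If it does not, then, on
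subtracting an eigenvalue, we find $\varphi\ne0$ with $\varphi(V)\subset V$ and
$\det\varphi=0$. Let $K$ be the kernel of $\varphi$ and $J$ the saturation of its
image. The types of the proper subsystems $(K,V\cap H^0(K))$ and
$(J,\varphi(V))$ add up to $(n,d',k)$ with $d'\ge d$. So one of them has
$\alpha$-slope $\ge\mu(\alpha)$, a contradiction.
\end{proof}

\section{The strategy}

Suppose $d\ge0$. We call a triple of integers $(r,e,j)$ with $0<r<n$ and
$0\le j\le k$ {\it unavoidable} if every system $(E,V)$ of type $(n,d,k)$, with
$E$ generated by $H^0(E)$, has a subsystem of type $(r,e',j)$ for some
$e'\ge e$. To any triple we attach the affine function
$$
\Delta(\alpha)=e+\alpha j-r\mu(\alpha).
$$

\begin{lemma}\label{unav}
If $d\ge0$, $\alpha>0$ and $G(\alpha;n,d,k)=\emptyset$, then there is an
unavoidable triple with $\Delta(\alpha)\ge0$.
\end{lemma}

\begin{proof}
Let $S\subset\Hom(\cO(-1)^d,\cO^{n+d})$ be the open set of maps which are
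injective on every fibre. For $\sigma\in S$, the cokernel $E_\sigma$ has
$H^0(E_\sigma)=\KK^{n+d}$. Fix a $k$-dimensional subspace $V\subset\KK^{n+d}$.
Adding up the sequences $0\ra\cO(-1)^c\ra\cO^{c+1}\ra\cO(c)\ra0$ for the summands
of a globally generated bundle and changing basis, we see that every system of
type $(n,d,k)$ with globally generated bundle is isomorphic to some
$(E_\sigma,V)$.

For $0<r<n$ and $0\le j\le k$, let $e$ be the least integer with
$e+\alpha j\ge r\mu(\alpha)$, and let $S_{r,j}$ be the set of $\sigma$ for which
$(E_\sigma,V)$ has a subsystem of type $(r,e',j)$ with $e'\ge e$. Equivalently,
for some $W\in Gr(j,V)$, the cokernel of $W\otimes\cO\ra E_\sigma$ has a quotient
sheaf of rank $n-r$ and degree $\le d-e$. This degree is non-negative, since
$E_\sigma$ is globally generated. So $S_{r,j}$ is the union of the images of
finitely many Quot schemes over $S\times Gr(j,V)$, and is therefore closed.

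No $(E_\sigma,V)$ is $\alpha$-stable, and, since $\alpha>0$, this cannot be due
to a subsystem of rank $n$. Hence the finitely many sets $S_{r,j}$ cover $S$. As
$S$ is irreducible, one of them equals $S$.
\end{proof}

An unavoidable triple can be bounded by examining any one system with globally
generated bundle. The next lemma will supply good systems to examine.

\begin{lemma}\label{kron}
Let $P$, $U$, $H$ be vector spaces of positive dimensions $p$, $k$, $h$ such that
\begin{equation}\label{root}
p(kh-p)\ge k^2-1,
\end{equation}
and let $\delta:P\ra U\otimes H$ be a general linear map. Then, for every
subspace $U'\subset U$,
$$
\dim\delta^{-1}(U'\otimes H)\le\frac pk\dim U'.
$$
The inequality is strict if $0\ne U'\ne U$ and $(p,h)\ne(k,2)$.
\end{lemma}

\begin{proof}
By (\ref{root}), $p\le kh$, so $\delta$ is injective. This deals with $U'=0$, and
the case $U'=U$ is trivial.

Now fix integers $0<i<k$ and $0<s\le p$ with $D:=ks-pi\ge0$, and put $u=k-i$. For
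given subspaces $P'\subset P$ and $U'\subset U$ of dimensions $s$ and $i$, the
inclusion $\delta(P')\subset U'\otimes H$ imposes $hsu$ independent linear
conditions on $\delta$. So a general $\delta$ admits no such pair $(P',U')$
unless
$$
N:=s(p-s)+iu-hsu\ge0.
$$
Put $q=p^2+k^2-hkp$, so that (\ref{root}) says $q\le1$. From $k(p-s)=pu-D$ and
$pi=ks-D$, we get
$$
kpN=qsu-D(ps+ku)\le(q-2D)su,
$$
because $ps+ku\ge s^2+u^2\ge2su$. Hence $N\ge0$ forces $D=0$, which proves the
inequality, and it also forces $q\in\{0,1\}$. But $D=0$ implies $\gcd(p,k)>1$,
and $\gcd(p,k)$ divides $q$, so $q=0$. Then $p/k$ is a positive rational root of
$X^2-hX+1$, whence $p=k$ and $h=2$.
\end{proof}

\section{The general case}

We apply Lemma \ref{kron} first to a space of sections and then to an extension
class.

\begin{proposition}\label{lower}
Let $d\ge0$ and write $d=nh-p$ with $1\le p\le n$; thus $(p,h)=(t,a)$ if $t>0$
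and $(p,h)=(n,a+1)$ if $t=0$. If {\em(\ref{root})} holds, then
$\Delta(p/k)\le0$ for every unavoidable triple $(r,e,j)$. The inequality is
strict if $0<j<k$ and $d\ne2n-k$.
\end{proposition}

\begin{proof}
Take $E=\cO(h)^{n-p}\oplus\cO(h-1)^p$, which is globally generated since $h\ge1$.
The spaces $P=\Hom(E,\cO(h-1))$ and $H=H^0(\cO(h-1))$ have dimensions $p$ and
$h$. Embed $V=\KK^k$ in $H^0(E)$ by a general linear map. The component of this
map in $H^0(\cO(h-1)^p)=P^*\otimes H$ is the same tensor as the restriction map
$$
\delta:P\ra\Hom(V,H)=V^*\otimes H,
$$
so $\delta$ is general. Let $(F,W)$ be a subsystem of type $(r,e',j)$ with
$e'\ge e$. Then $\delta$ maps the subspace $\Hom(E/F,\cO(h-1))$ of $P$ into
$W^\perp\otimes H$. By (\ref{rr}) and Lemma \ref{kron},
$$
p-rh+e\le(n-r)h-(d-e')\le\dim\delta^{-1}(W^\perp\otimes H)\le\frac pk(k-j).
$$
Since $\mu(p/k)=h$, this says that $\Delta(p/k)\le0$. The last assertion follows
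from that of Lemma \ref{kron}.
\end{proof}

Note that, for $t=0$, the hypothesis (\ref{root}) of this proposition coincides
with (\ref{bn}).

\begin{proposition}\label{upper}
Let $d\ge0$ and suppose that $m=0$ or $m(kb-m)\ge k^2-1$. Then
$\Delta(\alpha_1)\le0$ for every unavoidable triple $(r,e,j)$.
\end{proposition}

\begin{proof}
Let $V=\KK^k$, $P=\KK^m$ and $H=H^1(\cO(-b-1))$, so that $\dim H=b$. Consider
extensions
$$
0\ra V\otimes\cO\ra E\ra(P\otimes\cO(b+1))\oplus\cO(b)^{n-k-m}\ra0.
$$
Here $(E,V)$ has type $(n,d,k)$, and $E$ is globally generated because $b\ge0$
and $H^1(\cO)=0$. Twisting by $\cO(-b-1)$, we obtain a coboundary map
$\delta:P\ra V\otimes H$. Every linear map arises in this way, since
$$
\Ext^1(P\otimes\cO(b+1),V\otimes\cO)=\Hom(P,V\otimes H).
$$
We choose an extension for which $\delta$ is general.

Let $(F,W)$ be a subsystem of type $(r,e',j)$ with $e'\ge e$, and let
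$\bar F\subset\bar E$ be the quotients of $F\subset E$ by the subbundle
$W\otimes\cO$. Dividing the extension by $W\otimes\cO$ identifies
$H^0(\bar E(-b-1))$ with the kernel of $P\ra(V/W)\otimes H$, which is
$\delta^{-1}(W\otimes H)$. Since $\bar F$ has rank $r-j$ and degree $e'$,
(\ref{rr}) and Lemma \ref{kron} give
$$
e-(r-j)b\le h^0(\bar F(-b-1))\le\dim\delta^{-1}(W\otimes H)\le\frac mkj
$$
(the last step is trivial if $m=0$). Since $\alpha_1=b-\frac mk$ and
$\mu(\alpha_1)=b$, this is the assertion.
\end{proof}

\begin{theorem}\label{general}
Suppose that $0<k<n$, that {\em(\ref{bn})} holds and that
\begin{itemize}
\item[(A)] $t=0$ or $t(ka-t)\ge k^2-1$;
\item[(B)] $m=0$ or $m(kb-m)\ge k^2-1$;
\item[(C)] $d\ne2n-k$ or $\gcd(n,k)=1$.
\end{itemize}
Then $G(\alpha;n,d,k)\ne\emptyset$ if and only if $\alpha_0<\alpha<\alpha_1$.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{nec}. Suppose that $\alpha_0<\alpha<\alpha_1$ and
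that $G(\alpha;n,d,k)=\emptyset$. By Lemma \ref{unav}, some unavoidable triple
$(r,e,j)$ has $\Delta(\alpha)\ge0$. Now $\Delta(\alpha_0)\le0$. For $t>0$ this is
Proposition \ref{lower}; for $t=0$ it says that $e\le ra$, as we see by taking
$E=\cO(a)^n$. Also $\Delta(\alpha_1)\le0$ by Proposition \ref{upper}. Being
affine, $\Delta$ must vanish identically. In particular $nj=rk$, so $0<j<k$ and
$\gcd(n,k)>1$. By (C), we then have $d\ne2n-k$, and Proposition \ref{lower} gives
$\Delta(p/k)<0$, a contradiction.
\end{proof}

If $l\ge1$, then $ka-t=l(n-k)+m$ and $kb-m=ln+t$ are positive. The product of two
positive integers is at least their sum minus $1$. Hence, for $l\ge1$,
\begin{equation}\label{easy}
a\ge k\ \Rightarrow\ \mbox{(A)},\qquad b\ge k\ \Rightarrow\ \mbox{(B)}.
\end{equation}

The following two corollaries, which are not needed in section 5, are explicit
forms of \cite[Corollary 5.9]{ln2} and \cite[Theorem 4.5]{ln2}.

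\begin{cor}
If $0<k<n$, $a\ge\max\{k,3\}$ and {\em(\ref{bn})} holds, then
$G(\alpha;n,d,k)\ne\emptyset$ for $\alpha_0<\alpha<\alpha_1$. For fixed $k$, this
covers all but finitely many of the pairs $(n,d)$ with $n>k$ for which some
$G(\alpha;n,d,k)$ is non-empty.
\end{cor}

\begin{proof}
For the first statement we may assume $l\ge1$. Then (A) and (B) hold by
(\ref{easy}), and (C) holds since $d>2n$. Any pair which is not covered has
$l\ge1$ and $a<\max\{k,3\}$ by Proposition \ref{nec}. Then $0<n-k\le ka$, which
leaves finitely many possibilities.
\end{proof}

\begin{cor}
Let $0<k<n$ and $0<\alpha<\frac nk$. Then $G(\alpha;n,na,k)\ne\emptyset$ if and
only if $ka\ge n-k+\frac{k^2-1}n$.
\end{cor}

\begin{proof}
The inequality is (\ref{bn}), so it is necessary. Conversely, (A) and (C) hold,
and $\Delta(n/k)\le0$ for all unavoidable triples by Proposition \ref{lower}. So
the proof of Theorem \ref{general} applies with $n/k$ in place of $\alpha_1$.
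\end{proof}

\section{The case $k=3$}

We first exhibit the subsystems which are responsible for the exceptional cases.
The use of a determinant in (i) is adapted from \cite[Remark 8.3]{ln2}.

\begin{lemma}\label{exc}
Let $(E,V)$ be any coherent system of type $(n,d,3)$.
\begin{itemize}
\item[(i)] If $(n,d)=(6,9)$, it has a subsystem of type $(4,e,2)$ with $e\ge6$.
\item[(ii)] If $n\ge4$ and $d=2n-1$, it has a subsystem of type $(3,e,1)$ with
$e\ge6$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): By (\ref{rr}), there is a $3$-dimensional subspace $P$ of $\Hom(E,\cO(1))$.
The pairing $P\times V\ra H^0(\cO(1))$ is a $3\times3$ matrix of linear forms,
and its determinant vanishes at some point of $\PP^1$. So there is a non-zero
$\varphi\in P$ such that all of $\varphi(V)$ vanishes at this point, whence
$\dim\varphi(V)\le1$. The kernel of $\varphi$ gives a subsystem of type
$(5,e',2)$ with $e'\ge8$, to which we apply Lemma \ref{corank}.

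(ii): By (\ref{rr}), there is a non-zero map $E\ra\cO(1)$, and it kills a
non-zero element of $V$ because $h^0(\cO(1))=2$. This gives a subsystem of type
$(r,e,1)$ with $e\ge2r$ for $r=n-1$. As $\lfloor2r/(r-1)\rfloor=2$ for $r\ge4$,
Lemma \ref{corank} allows us to lower $r$ one step at a time, keeping $e\ge2r$,
until $r=3$.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge4$. The set $I$ of those $\alpha$ for which
$G(\alpha;n,d,3)\ne\emptyset$ is non-empty precisely when
\begin{equation}\label{cond}
l\ge1,\qquad d\ge\tfrac13n(n-3)+\tfrac83,\qquad (n,d)\ne(6,9).
\end{equation}
In that case $I$ is the interval
$\frac t3<\alpha<\frac d{n-3}-\frac{mn}{3(n-3)}$, unless $(n,d)$ is $(4,7)$,
$(5,9)$, $(6,11)$ or $(7,13)$, for which $I$ is respectively
$$
\left]\tfrac35,7\right[,\qquad \left]\tfrac34,\tfrac{11}3\right[,\qquad
\left]1,\tfrac73\right[,\qquad \left]\tfrac32,\tfrac83\right[.
$$
\end{theorem}

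\begin{proof}
The second condition in (\ref{cond}) is (\ref{bn}). So the first two are
necessary by Proposition \ref{nec}. The third is necessary by Lemma \ref{exc}(i),
since $\frac{6+2\alpha}4=\frac{9+3\alpha}6$.

Assume now (\ref{cond}); in particular $d\ge n$. We examine the hypotheses of
Theorem \ref{general}.
\begin{itemize}
\item If $a\ge2$, then $b\ge3$. Otherwise $d=n$, and (\ref{bn}) gives $n=4$, so
$b=4$. Thus (B) holds by (\ref{easy}).
\item If $d=2n-3$, then $b\ge3$ gives $n\le6$, so $n=4$ or $5$. Thus (C) holds.
\item If (A) fails, then $t>0$, so $d>n$, and $a=2$ by (\ref{easy}). Hence
$t(6-t)<8$. But $t\le n-1$ and $t\le 6-l(n-3)\le9-n$, so $t\le4$. This leaves
only $t=1$, that is, $d=2n-1$, and then (\ref{bn}) gives $n\le7$.
\end{itemize}
Theorem \ref{general} therefore proves the result for all but the four listed
pairs.

For these pairs, $d=2n-1$, $\alpha_0=\frac13$, and the stated interval is
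$\left]\frac3{9-n},\alpha_1\right[$. Note that
\begin{equation}\label{wall}
2+\frac\alpha3<\mu(\alpha)\quad\Longleftrightarrow\quad\alpha>\frac3{9-n}.
\end{equation}
So $I$ is contained in this interval, by Lemma \ref{exc}(ii) and Proposition
\ref{nec}. Suppose that some $\alpha$ in the interval does not belong to $I$. By
Lemma \ref{unav}, there is an unavoidable triple $(r,e,j)$ with
$\Delta(\alpha)\ge0$. We have $\Delta(\alpha_1)\le0$ by Proposition \ref{upper},
and $\Delta(0)=e-\frac{rd}n\ne0$ since $\gcd(n,d)=1$. As $\Delta$ is affine and
$\frac13<\alpha<\alpha_1$, it follows that
\begin{equation}\label{pos}
\Delta(\tfrac13)=e-2r+\tfrac j3>0.
\end{equation}
Now take
$$
E=\cO(2)^{n-1}\oplus\cO(1),\qquad V=\KK v\oplus H^0(\cO(1)),
$$
where $v=(x^2,xy,y^2,0,\ldots,0)\in H^0(\cO(2)^{n-1})$ and $x,y$ are coordinates
on $\PP^1$. Let $(F,W)$ be a subsystem of type $(r,e',j)$ with $e'\ge e$. All
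line bundle summands of $F$ have degree $\le2$ and $j\le3$, so (\ref{pos}) forces
$e=e'=2r$ and $j\ge1$. Hence $F\simeq\cO(2)^r$, and so
$F=R\otimes\cO(2)\subset\cO(2)^{n-1}$ for an $r$-dimensional subspace
$R\subset\KK^{n-1}$. It follows that $W=\KK v$, and that $r\ge3$ because $x^2$,
$xy$, $y^2$ are linearly independent. By (\ref{wall}),
$$
\frac{e+\alpha j}r=2+\frac\alpha r\le2+\frac\alpha3<\mu(\alpha),
$$
which contradicts $\Delta(\alpha)\ge0$.
\end{proof}

\end{document}
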